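\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{ques}[equation]{Question}
\newtheorem*{thma*}{Theorem A}
\newtheorem*{thmb*}{Theorem B}

\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\theoremstyle{remark}
\newtheorem{exm}[equation]{Example}
\newtheorem{rmk}[equation]{Remark}

\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Out}{Out}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
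\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\Zhat}{\widehat{\mathbb Z}}
\newcommand{\EE}{\mathbb E}
\newcommand{\LL}{\mathbb L}
\newcommand{\MM}{\mathbb M}
\newcommand{\NN}{\mathbb N}
\newcommand{\VV}{\mathbb V}
\newcommand{\calO}{\mathcal O}
\newcommand{\calU}{\mathcal U}
\newcommand{\Belyi}{Bely\u{\i}}
\newcommand{\defi}{\textsf}

\begin{document}

\title{On Galois representations in fundamental groups of pointed curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Petrov showed that the semisimplified cohomology of every variety over a number field occurs in the ring of functions on the pro-algebraic fundamental group of $\PP^1\setminus\{0,1,\infty\}$ at a tangential base point, and he left open the case of an ordinary base point. We settle this case, and our proof applies to every curve that is universal in the sense of Bogomolov and Tschinkel. For an arbitrary hyperbolic curve, proper or not, we show that $H^1(A)\otimes H^1(B)$ occurs for all abelian varieties $A$ and $B$.
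\end{abstract}

\keywords{Fundamental groups; Galois representations; descent; \Belyi\ maps; generic vanishing}

\maketitle

\setcounter{tocdepth}{2}
{\small\tableofcontents}

A theorem of \Belyi\ \cite{Belyi} implies that the absolute Galois group $G_F$ of a number field $F$ acts faithfully on the geometric fundamental group of $\PP^1\setminus\{0,1,\infty\}$. Matsumoto \cite{Matsumoto} extended this faithfulness to all affine hyperbolic curves, and Hoshi--Mochizuki \cite{HM} to the proper ones. These results concern the action on finite covers. One can ask a finer, linear question: which $\ell$-adic representations of $G_F$ are found in the ring $\calO(X,x)$ of functions on the pro-algebraic fundamental group of a pointed curve $(X,x)$?

Petrov \cite[Theorem 1.2]{Petrov} gave a striking answer when $X=\PP^1\setminus\{0,1,\infty\}$ and $x$ is a tangential base point at $0$: the semisimplified cohomology of every variety over $F$ is a subquotient. A related faithfulness theorem for the motivic Galois group is due to Ayoub \cite[Corollary 4.47]{Ayoub}. The tangential base point matters in Petrov's argument, because a \Belyi\ map can be made to send a chosen point to a cusp, whereas we have no such control over an ordinary fiber. In his introduction, Petrov raises the question whether the theorem survives for an ordinary base point.

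We show that it does. Call a curve \defi{universal} if every projective curve over $\Qbar$ is dominated by one of its finite \'etale covers; by \Belyi's theorem, $\PP^1\setminus\{0,1,\infty\}$ is universal.

\begin{thma*}
Let $X$ be a universal hyperbolic curve over $F$, and let $x\in X(F)$. Then for every separated scheme $Z$ of finite type over $F$ and every $i$, the semisimplification of $H^i(Z_{\Qbar},\Q_\ell)$ is a subquotient of $\calO(X,x)$.
\end{thma*}

We obtain somewhat more, namely every semisimple representation coming from geometry whose weights are at least $2$ (Theorem \ref{thm:universal}).

Bogomolov--Tschinkel \cite{BT} asked whether every curve of genus at least $2$ over $\Qbar$ is universal. A recent preprint \cite{Univ} proves this for the curve $y^2=x^6-1$, and the hyperelliptic case follows. As far as we know, the question is open for other curves in general, and it is not even known that every abelian variety appears in the Jacobian of one of their \'etale covers. Our second result needs no hypothesis on the curve.

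\begin{thmb*}
Let $X$ be any hyperbolic curve over $F$, and let $x\in X(F)$. Then for all abelian varieties $A$ and $B$ over $F$, the representation $H^1(A_{\Qbar},\Q_\ell)\otimes H^1(B_{\Qbar},\Q_\ell)$ is a subquotient of $\calO(X,x)$.
\end{thmb*}

The two proofs share a descent argument. We first find a representation only after an uncontrolled extension of $F$, but in a form that can be read off from any open subset of the fundamental group. We then mark a sheet of a suitable cover whose field of definition contains that extension, and we induce back to $F$.

Several ingredients have a history. Petrov already combines \Belyi's theorem with fibrations over curves, and he views cocycles as matrix coefficients. The functions in section \ref{sec:cocycles} are $\ell$-adic versions of Chen's iterated integrals of length two. That a copy of $\PP^1\setminus\{0,1,\infty\}$ lies at the boundary of every configuration space is central to the work of Matsumoto and Hoshi--Mochizuki. Our local systems in section \ref{sec:arbitrary} are variants of those of Kodaira and Parshin, and twisting by a general character to control monodromy is a device used by Lawrence--Sawin \cite{LS}.

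Section \ref{sec:prelim} fixes notation and states our results precisely. Section \ref{sec:descent} contains the descent argument, and section \ref{sec:cocycles} constructs the functions to which it is applied. We prove Theorem A in section \ref{sec:universal} and Theorem B in section \ref{sec:arbitrary}.

\section{Background, notation, and statements of main results}\label{sec:prelim}

\subsection{Definitions and notation}

Fix a prime $\ell$, put $\Lambda=\Qbar_\ell$, and let $F\subset\Qbar\subset\C$ be a number field with $G_F=\Gal(\Qbar\mid F)$. Curves are smooth and geometrically connected. A curve is \defi{hyperbolic} if its Euler characteristic is negative. Fundamental groups are profinite and geometric. Cohomology is geometric as well, with coefficients in $\Lambda$ unless others are indicated.

For a profinite group $\Pi$, let $\calO(\Pi)$ be the ring of continuous functions $\Pi\to\Q_\ell$ whose left translates span a finite-dimensional space. This is the coordinate ring of the pro-algebraic completion of $\Pi$ \cite[Lemma 2.1]{Petrov}. If $f\in\calO(\Pi')$ for an open subgroup $\Pi'\leq\Pi$, then the restriction of $f$ to a compact open subset of $\Pi'$, extended by zero, lies in $\calO(\Pi)$.

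For a curve $X$ over $F$ and $x\in X(F)$, the group $G_F$ acts on $\pi_1(X,x)$, hence on $\calO(X,x)=\calO(\pi_1(X,x))$. A representation of $G_F$ \defi{occurs} in $\calO(X,x)$ if it is a quotient of a finite-dimensional $G_F$-stable subspace.

It will be convenient to allow finite extensions of $F$ without naming them.

\begin{defn}
A \defi{germ} is a finite-dimensional continuous $\Lambda$-representation of an open subgroup of $G_F$, considered up to restriction to smaller open subgroups. A germ is \defi{irreducible} if it is nonzero and all these restrictions are irreducible. The \defi{constituents} of a germ are its Jordan--H\"older factors in this sense.
\end{defn}

Varieties over $\Qbar$, their points and morphisms, and local systems with finite monodromy all descend to number fields. For such local systems we always choose descents with finite arithmetic monodromy; any two of these agree after a finite extension. The resulting cohomology groups are therefore well-defined germs, and the natural maps between them are maps of germs.

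A lisse $\Lambda$-sheaf $\LL$ on a curve over $\Qbar$ is \defi{of geometric origin} if it comes with a descent to a number field and if, over a dense open subset, it is geometrically a direct summand of $R^kf_*\Lambda$ for a smooth projective morphism $f$. Irreducibility of a sheaf always refers to its geometric monodromy.

\begin{lem}\label{lem:whitehead}
Let $\LL$ be of geometric origin, with stalk $L$ and geometric monodromy group $\Gamma\leq\GL(L)$. Then $\LL$ is semisimple, and $H^1(\Gamma,L)=H^1(\Gamma,L^\vee)=0$.
\end{lem}

\begin{proof}
By Deligne \cite[4.2.6, 4.2.9]{HodgeII}, the Zariski closure of the monodromy group of $R^kf_*\Q_\ell$ has semisimple identity component. Hence $\Gamma$ is a compact $\ell$-adic Lie group with semisimple Lie algebra. Its continuous $H^1$ injects into that of its Lie algebra \cite[V.2.4.10]{Lazard}, which vanishes by Whitehead's lemma.
\end{proof}

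\subsection{Universal curves}

\begin{defn}
A curve $X$ is \defi{universal} if for every projective curve $C$ over $\Qbar$ there are a connected finite \'etale cover $X'\to X_{\Qbar}$ and a nonconstant morphism $X'\to C$.
\end{defn}

By taking fiber products, we see that $X$ is universal as soon as one of its finite \'etale covers has a nonconstant morphism to a universal curve.

\begin{exm}\label{exm:univ}
The curve $\PP^1\setminus\{0,1,\infty\}$ is universal by \Belyi's theorem, and so is every hyperbolic curve of genus $0$. The same holds in genus $1$. Indeed, if $X\subseteq E\setminus\{0\}$, then the preimage of $X$ under multiplication by $2$ lies in $E\setminus E[2]$, which maps to $\PP^1$ minus four points.

Every projective hyperelliptic curve of genus at least $2$ has an \'etale cover dominating $y^2=x^6-1$ \cite{BT,BQ}, and the latter curve is universal by \cite[Theorem C]{Univ}. So these curves and their open subsets are universal. We use \cite{Univ} only here and in the last sentence of Corollary \ref{cor:A}.
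\end{exm}

\subsection{Statements}

Our results address the following question.

\begin{ques}
Let $X$ be a hyperbolic curve over $F$ and let $x\in X(F)$. Which representations of $G_F$ occur in $\calO(X,x)$?
\end{ques}

\begin{thm}\label{thm:universal}
Let $X$ be a universal hyperbolic curve over $F$ and let $x\in X(F)$. Let $W$ be a semisimple $\Q_\ell$-representation of $G_F$. Suppose that each irreducible summand of $W$ either has finite image or is a subquotient of $H^m(Y,\Q_\ell)(j)$, where $Y$ is smooth and projective over $F$ and either $(m,j)=(1,0)$ or $m-2j\geq2$. Then $W$ occurs in $\calO(X,x)$.
\end{thm}

\begin{cor}\label{cor:A}
Theorem A holds. In particular, its conclusion holds at every rational point of every hyperbolic curve of genus $0$ or $1$. By \cite{Univ}, it also holds when the smooth compactification of $X$ is hyperelliptic of genus at least $2$.
\end{cor}

\begin{proof}
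By resolution of singularities, cohomological descent, and the Gysin sequence, each irreducible subquotient of $H^i(Z,\Q_\ell)$ is a subquotient of $H^m(Y,\Q_\ell)(-k)$ for some smooth projective $Y$ and some $k\geq0$. Either $m+2k\geq2$, or $k=0$ and $m\leq1$. So Theorem \ref{thm:universal} applies. For the rest, see Example \ref{exm:univ}.
\end{proof}

Theorem B rests on the following statement, which is a version with coefficients of the expectation of Bogomolov--Tschinkel. For a universal curve one could take $\LL=\Lambda(-1)$.

\begin{thm}\label{thm:linear}
Let $X$ be a projective curve of genus at least $2$ over $\Qbar$. For $i=1,2$, let $V_i$ be a constituent of the first cohomology group of an abelian variety over $\Qbar$. Then there are a connected finite \'etale cover $X'\to X$ and an irreducible lisse sheaf $\LL$ of geometric origin on $X'$ such that $V_1(-1)$ and $V_2(-1)$ are constituents of $H^1(X',\LL)$.
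\end{thm}

\section{Descent by marking a sheet}\label{sec:descent}

In this section we reduce our theorems to statements about germs.

\subsection{Ubiquitous germs}

Let $\Pi$ be a profinite group with a continuous action of an open subgroup of $G_F$.

\begin{defn}\label{def:ubiq}
A germ $V$ is \defi{ubiquitous} in $\Pi$ if there exist
\begin{itemize}
\item an open subgroup $\Pi'\leq\Pi$ and an open subgroup $H\leq G_F$ that stabilizes it,
\item a finite-dimensional $H$-stable subspace $N\subset\calO(\Pi')\otimes\Lambda$, and
\item an $H$-equivariant surjection $N\to V$ that kills every function in $N$ which vanishes on some nonempty open subset of $\Pi'$.
\end{itemize}
\end{defn}

\begin{exm}\label{exm:H1}
The constant functions show that the trivial germ is ubiquitous. For a smooth connected variety $Y$, the germ $H^1(Y)=\Hom(\pi_1(Y,y),\Lambda)$ is ubiquitous in $\pi_1(Y,y)$, since a homomorphism to $\Lambda$ that vanishes on a nonempty open subset is zero.
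\end{exm}

\begin{lem}\label{lem:formal}
The following statements hold.
\begin{enumerate}
\item[(a)] Subquotients of ubiquitous germs are ubiquitous.
\item[(b)] A germ that is ubiquitous in an open subgroup of $\Pi$ is ubiquitous in $\Pi$.
\item[(c)] Let $\phi:\Pi_1\to\Pi_2$ be a continuous homomorphism with open image, equivariant for an open subgroup of $G_F$. A germ that is ubiquitous in $\Pi_2$ is ubiquitous in $\Pi_1$.
\item[(d)] If $V_i$ is ubiquitous in $\Pi_i$ for $i=1,2$, then $V_1\otimes V_2$ is ubiquitous in $\Pi_1\times\Pi_2$.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (a) and (b) are clear. In (c) the map $\phi$ is open, so if the pullback of $f\in N$ vanishes on a nonempty open set, then so does $f$. Hence $N\to V$ factors through the pullback of $N$, and it retains its defining property. For (d), take $N_1\otimes N_2$. An element that vanishes on $\Omega_1\times\Omega_2$ lies in $N_1^0\otimes N_2+N_1\otimes N_2^0$, where $N_i^0\subseteq N_i$ consists of the functions vanishing on $\Omega_i$.
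\end{proof}

\subsection{Sheets with small stabilizer}

For the rest of this section, $X$ is a hyperbolic curve over $F$, with $x\in X(F)$ and $\Pi=\pi_1(X,x)$. The map $G_F\to\Out(\Pi)$ is injective \cite[Theorem C]{HM}, so $G_F$ acts faithfully on $\Pi$. We need to witness this faithfulness on single elements.

\begin{lem}\label{lem:stab}
Let $\Pi'\leq\Pi$ and $H\leq G_F$ be open subgroups. Then the set of $g\in\Pi'$ whose stabilizer in $G_F$ is contained in $H$ meets infinitely many $G_F$-orbits.
\end{lem}

\begin{proof}
By faithfulness and compactness, there is a $G_F$-stable open normal subgroup $\Pi_0$ of $\Pi$, contained in $\Pi'$, such that the kernel of the action of $G_F$ on $Q=\Pi/\Pi_0$ lies in $H$. The abelianization $M=\prod_pM_p$ of $\Pi_0$ is free of finite rank over $\Zhat$, and $Q\rtimes G_F$ acts on it. Since $X$ has negative Euler characteristic, the Chevalley--Weil formula shows that $M_p\otimes\Q$ contains the regular representation $\Q_p[Q]$.

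Write $Q=\{q_1,\dots,q_s\}$, and choose distinct primes $p_0,\dots,p_s\equiv1\pmod s$. For $i\geq1$, let $e_i$ be the order of $q_i$ and let $\zeta_i\in\Z_{p_i}$ be a primitive $e_i$th root of unity. Let $m_i\in M_{p_i}$ be a nonzero multiple of
\[
\sum_{k=0}^{e_i-1}\zeta_i^{-k}q_i^k\in\Q_{p_i}[Q].
\]
Then $q_im_i=\zeta_im_i$, and the stabilizer of $m_i$ in $Q$ is trivial. If $\sigma\in G_F$ fixes $m_i$, then
\[
\sigma(q_i)m_i=\sigma(q_im_i)=\zeta_im_i=q_im_i,
\]
so $\sigma(q_i)=q_i$.

Now choose $m_0\in M_{p_0}\setminus p_0M_{p_0}$. For $n\geq0$, let $g_n\in\Pi_0$ have components $p_0^nm_0,m_1,\dots,m_s$ at the primes $p_0,\dots,p_s$. The stabilizer of $g_n$ acts trivially on $Q$, so it lies in $H$. The $g_n$ lie in different orbits, because $G_F$ preserves divisibility in $M_{p_0}$.
\end{proof}

\subsection{Descent}

A coset of an open normal $G_F$-stable subgroup of $\Pi$ is a point over $x$ on the corresponding cover, and its stabilizer cuts out the field of definition of that point. Marking such a point gives the descent that we need.

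\begin{prop}\label{prop:descent}
Let $W=W_1\oplus\dots\oplus W_k$ be a sum of irreducible $\Q_\ell$-representations of $G_F$. Suppose that for each $i$, some constituent $V_i$ of the germ $W_i\otimes\Lambda$ is ubiquitous in $\Pi$. Then $W$ occurs in $\calO(X,x)$.
\end{prop}

\begin{proof}
Let $\Pi_i'$, $H_i$ and $N_i\to V_i$ be as in Definition \ref{def:ubiq}. The restriction of $W_i\otimes\Lambda$ to an open subgroup is semisimple, so after shrinking $H_i$ we may suppose that $V_i$ is a direct summand of this restriction. Put $\Pi'=\bigcap_i\Pi_i'$ and $H=\bigcap_iH_i$.

By Lemma \ref{lem:stab}, there are $g_1,\dots,g_k\in\Pi'$ in different $G_F$-orbits whose stabilizers lie in $H$. By compactness, there is a $G_F$-stable open normal subgroup $\Pi''$ of $\Pi$, contained in $\Pi'$, such that the cosets $\Omega_i=g_i\Pi''$ also lie in different orbits and have stabilizers $S_i\leq H$.

Restrict the functions in $N_i$ to $\Omega_i$ and extend them by zero. We obtain an $S_i$-stable subspace $N_i'\subset\calO(\Pi)\otimes\Lambda$. By ubiquity, $N_i\to V_i$ factors through $N_i'$. The translates of $N_i'$ by the different cosets of $S_i$ have disjoint supports, so they span a copy of $\Ind_{S_i}^{G_F}N_i'$, which surjects onto $\Ind_{S_i}^{G_F}V_i$. By Frobenius reciprocity, the latter receives a nonzero map from $W_i\otimes\Lambda$.

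Taking coordinates in a $\Q_\ell$-basis of $\Lambda$, we find a finite-dimensional $G_F$-stable subspace $M_i\subset\calO(\Pi)$, consisting of functions supported on $G_F\Omega_i$, such that $M_i\otimes\Lambda$ and $W_i\otimes\Lambda$ have an irreducible subquotient in common. Thus $W_i$ is a subquotient of $M_i$. The sets $G_F\Omega_i$ are disjoint, so the sum of the $M_i$ is direct, and $W$ is a subquotient of it.
\end{proof}

\section{Iterated cocycles}\label{sec:cocycles}

\subsection{Functions of length two}

A cocycle with values in a local system depends on the stalk at the base point, and we have no control over this stalk. Pairing two cocycles removes it.

\begin{prop}\label{prop:cocycle}
Let $C$ be a projective curve of genus at least $2$ over $\Qbar$, and let $\LL$ be an irreducible lisse sheaf of geometric origin on $C$. Then for every $c\in C(\Qbar)$, the kernel of the cup product
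\[
H^1(C,\LL^\vee)\otimes H^1(C,\LL)\to H^2(C)=\Lambda(-1)
\]
is ubiquitous in $\Pi=\pi_1(C,c)$.
\end{prop}

\begin{proof}
Let $L=\LL_c$. Since $C$ is a $K(\pi,1)$, the groups above are computed by continuous cochains on $\Pi$. The spaces of cocycles $Z=Z^1(\Pi,L)$ and $Z'=Z^1(\Pi,L^\vee)$ are finite-dimensional. Consider the pairs $(f,t)$, where $f:\Pi\to\Lambda$ is continuous and $t=\sum_ib_i\otimes a_i\in Z'\otimes Z$, such that
\begin{equation}\label{eq:iterated}
f(\gamma\delta)-f(\gamma)-f(\delta)=\sum_i\langle b_i(\gamma),\gamma a_i(\delta)\rangle\qquad\text{for all }\gamma,\delta\in\Pi.
\end{equation}
Here all functions take values in a finite extension of $\Q_\ell$. These pairs form a finite-dimensional space, stable under an open subgroup of $G_F$. By \eqref{eq:iterated}, the left translates of $f$ lie in the span of $f$, the constants, and the coordinates of the $a_i$. Hence $f\in\calO(\Pi)\otimes\Lambda$. The classes $[t]\in H^1(C,\LL^\vee)\otimes H^1(C,\LL)$ that arise are exactly those in the kernel of the cup product.

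It therefore suffices to show that $[t]=0$ whenever $f$ vanishes on a nonempty open set. This will show at once that $f\mapsto[t]$ is well defined and that it has the property in Definition \ref{def:ubiq}.

Suppose that $f$ vanishes on $u\Pi''$, with $\Pi''$ open and normal. Let $K$ be the kernel of $\Pi\to\GL(L)$, and put $K''=K\cap\Pi''$. For $\gamma,\delta\in K''$, two applications of \eqref{eq:iterated} give
\begin{equation}\label{eq:double}
0=f(\gamma u\delta)-f(\gamma u)-f(u\delta)+f(u)=\sum_i\langle b_i(\gamma),u\,a_i(\delta)\rangle.
\end{equation}
The restriction of a cocycle to $K$ is a $\Pi$-equivariant homomorphism. If it vanishes on $K''$, then it vanishes on $K$, because the index is finite. Its class is then inflated from $\Pi/K$, so it is zero by Lemma \ref{lem:whitehead}. Conversely, coboundaries vanish on $K$.

We may write $t$ so that $a_1,\dots,a_s$ have linearly independent classes and the other $a_i$ are coboundaries. The span of the image of
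\[
(a_1,\dots,a_s):K''\to L^s
\]
is a $\Pi$-submodule. If it were proper, then by Schur's lemma a nontrivial linear combination of $a_1,\dots,a_s$ would vanish on $K''$, which we have just excluded. So this span is $L^s$. Now \eqref{eq:double} shows that $b_1,\dots,b_s$ vanish on $K''$. Their classes are thus zero, and $[t]=0$.
\end{proof}

Poincar\'e duality identifies $H^1(C,\LL^\vee)$ with $H^1(C,\LL)^\vee(-1)$, and we obtain the following.

\begin{cor}\label{cor:cocycle}
With $C$ and $\LL$ as above, let $U_1$ and $U_2$ be subquotients of the germ $H^1(C,\LL)$. Then every constituent of $U_1\otimes U_2^\vee(-1)$ other than $\Lambda(-1)$ is ubiquitous in $\pi_1(C,c)$, for every $c\in C(\Qbar)$.
\end{cor}

\section{Universal curves}\label{sec:universal}

\subsection{Reduction to projective varieties}

Let $\calU$ be the class of irreducible germs $V$ with the following property: there is a smooth connected projective variety $Y$ over $\Qbar$, of positive dimension, such that $V$ is ubiquitous in $\pi_1(Y,y)$ for every $y\in Y(\Qbar)$.

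\begin{lem}\label{lem:U}
The following statements hold.
\begin{enumerate}
\item[(a)] If $V_1,V_2\in\calU$, then all constituents of $V_1\otimes V_2$ lie in $\calU$.
\item[(b)] The class $\calU$ contains $\Lambda$, $\Lambda(-1)$, and the constituents of $H^1(Y)$ for all smooth projective $Y$.
\item[(c)] If $X$ is universal, then every $V\in\calU$ is ubiquitous in $\pi_1(X,x)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from Lemma \ref{lem:formal}(a) and (d). Part (b) follows from Example \ref{exm:H1} and (a), since $\Lambda(-1)$ is a constituent of $H^1(E)\otimes H^1(E)$ for an elliptic curve $E$.

For (c), let $Y$ be as in the definition of $\calU$. By the Lefschetz theorem, there is a projective curve $C\subseteq Y$ whose fundamental group surjects onto that of $Y$. Choose a connected finite \'etale cover $X'\to X_{\Qbar}$ with a nonconstant morphism to $C$. Let $x'\in X'(\Qbar)$ lie over $x$, and let $y$ be its image in $Y$. Then $\pi_1(X',x')\to\pi_1(Y,y)$ has open image, and we apply Lemma \ref{lem:formal}(c) and (b).
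\end{proof}

\subsection{Weight two}

Write $P^k(Y)\subseteq H^k(Y)$ for the primitive cohomology of a polarized smooth projective variety $Y$.

\begin{lem}\label{lem:pencil}
Let $Y$ be smooth, connected and projective of odd dimension $n\geq3$, with $P^n(Y)\neq0$. Then there are a projective curve $C$ of genus at least $2$ and an irreducible lisse sheaf $\LL$ of geometric origin on $C$ such that $P^n(Y)$ embeds in $H^1(C,\LL)$.
\end{lem}

\begin{proof}
Choose a Lefschetz pencil on $Y$, with set of critical values $S\subset\PP^1$. Let $\VV$ be its sheaf of vanishing cohomology, and let $j:\PP^1\setminus S\to\PP^1$ be the inclusion. We use three standard facts \cite{Katz}, \cite[\S5]{WeilI}, \cite[\S4.3]{WeilII}. The group $P^n(Y)$ embeds in $H^1(\PP^1,j_*\VV)$. The sheaf $\VV$ is irreducible. Finally, its local monodromies are reflections, because the fibers have even dimension.

Let $C\to\PP^1$ be a double cover of genus at least $2$, branched at all points of $S$ and at one or more further points. The pullback of $\VV$ extends to a lisse sheaf $\LL$ on $C$, and $H^1(\PP^1,j_*\VV)$ is a direct summand of $H^1(C,\LL)$. The cover is not \'etale over $\PP^1\setminus S$, so the fundamental group of the preimage of $\PP^1\setminus S$ surjects onto $\pi_1(\PP^1\setminus S)$. Hence $\LL$ is irreducible.
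\end{proof}

\begin{prop}\label{prop:weight2}
Let $Y_0$ be smooth and projective over $\Qbar$. Then every constituent $V$ of $H^{2m}(Y_0)(m-1)$ lies in $\calU$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:U}(b), we may suppose that $V\neq\Lambda(-1)$. Among all pairs $(Y_0,m)$ that give rise to $V$, choose one with $m$ minimal and $Y_0$ connected. Then $m\geq1$. The hard Lefschetz theorem and minimality give $\dim Y_0\geq2m$. By the weak Lefschetz theorem we may suppose that $\dim Y_0=2m$. By minimality again, $V'=V(1-m)$ is a constituent of $P^{2m}(Y_0)$.

Let $E$ be an elliptic curve, and put $U=H^1(E)$. Give $Y=Y_0\times E^{2m+1}$ a product polarization, and let $n=4m+1$ be its dimension. The group $P^n(Y)$ is the space of invariants for the Lefschetz action of $\mathfrak{sl}_2$ on
\[
H^*(Y)=H^*(Y_0)\otimes H^*(E^{2m+1}).
\]
We find two subquotients in it.

First, it contains $P^{2m}(Y_0)\otimes U^{\otimes(2m+1)}$. Since $\bigwedge^2U=\Lambda(-1)$, it has the subquotient
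\[
U_1=V'\otimes U(-m).
\]
Second, every nonzero vector in $H^0(Y_0)$ or in $H^1(E^{2m+1})$ generates an irreducible $\mathfrak{sl}_2$-module of dimension $2m+1$. The tensor product of two such modules has an invariant line, so $P^n(Y)$ contains $H^1(E^{2m+1})(-2m)$. Thus it has the subquotient
\[
U_2=U(-2m).
\]

By Lemma \ref{lem:pencil}, both $U_1$ and $U_2$ are subquotients of a single group $H^1(C,\LL)$. Now
\[
U_1\otimes U_2^\vee(-1)=V'(m-1)\otimes U\otimes U^\vee
\]
contains $V$. So $V\in\calU$ by Corollary \ref{cor:cocycle}.
\end{proof}

\subsection{Higher weights}

\begin{proof}[Proof of Theorem \ref{thm:universal}]
By Proposition \ref{prop:descent} and Lemma \ref{lem:U}, it suffices to show that $\calU$ contains every constituent $V$ of $H^m(Y)(j)$ with $w=m-2j\geq2$.

If $w=2k+2$, then $V(k)\in\calU$ by Proposition \ref{prop:weight2}. Tensoring $k$ times with $\Lambda(-1)$ gives $V\in\calU$.

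If $w$ is odd, let $U=H^1(E)$ for an elliptic curve $E$. Then $V\otimes U(1)$ is a subquotient of $H^{m+1}(Y\times E)(j+1)$, which has even weight $w-1\geq2$. So its constituents lie in $\calU$. Since $V$ is a constituent of $V\otimes U(1)\otimes U$, Lemma \ref{lem:U} gives $V\in\calU$.
\end{proof}

\section{Arbitrary hyperbolic curves}\label{sec:arbitrary}

We now prove Theorem \ref{thm:linear} and deduce Theorem B. Until section \ref{subsec:end}, we fix $X$, $V_1$ and $V_2$ as in Theorem \ref{thm:linear}. Let $J$ be the Jacobian of $X$. For a curve $C$, let $\Conf_n(C)$ be the space of ordered $n$-tuples of distinct points of $C$.

\subsection{Generic vanishing}

Let $A$ be a complex abelian variety. A property holds for \defi{general} $\chi$ if it holds on a nonempty Zariski open subset of the torus of $\Lambda$-valued characters of the topological fundamental group of $A$. We also write $\chi$ for the associated local system.

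\begin{thm}[Kr\"amer--Weissauer \cite{KW}, Schnell \cite{Schnell}; see {\cite[Theorem 1.1]{BSS}}]\label{thm:GV}
Let $K$ be a perverse sheaf on $A$. Then for general $\chi$ we have $H^k(A,K\otimes\chi)=0$ for all $k\neq0$.
\end{thm}

By d\'evissage, the vanishing holds for $k>0$ if $K\in{}^pD^{\leq0}$, and for $k<0$ if $K\in{}^pD^{\geq0}$. If $f$ has fibers of dimension at most $e$, then $Rf_!$ takes ${}^pD^{\leq0}$ to ${}^pD^{\leq e}$, and $Rf_*$ takes ${}^pD^{\geq0}$ to ${}^pD^{\geq-e}$ \cite[4.2.4]{BBD}. This gives the following.

\begin{cor}\label{cor:GV}
Let $f:Z\to A$ be a morphism of varieties.
\begin{enumerate}
\item[(a)] If $f$ is quasi-finite and $K$ is perverse on $Z$, then $H^k(Z,K\otimes f^*\chi)=0$ for $k<0$ and general $\chi$.
\item[(b)] Suppose that $Z$ is partitioned into finitely many locally closed subsets $Z_i$, and that the fibers of $f|_{Z_i}$ have dimension at most $d-\dim Z_i$. If $\mathcal G$ is a constructible sheaf on $Z$, then $H_c^k(Z,\mathcal G\otimes f^*\chi)=0$ for $k>d$ and general $\chi$.
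\end{enumerate}
\end{cor}

We will impose finitely many conditions of this kind. Characters of finite order are Zariski dense, so we can satisfy all of them with $\chi$ of finite order. We will also use the following fact repeatedly:
\begin{equation}\label{eq:diff}
\Conf_2(X)\to J,\quad(x,y)\mapsto[y-x]\quad\text{is quasi-finite and misses }0.
\end{equation}
Indeed, suppose that $y+x'$ and $y'+x$ are linearly equivalent, with $x\neq y$. Then either $(x',y')=(x,y)$, or $X$ is hyperelliptic and $x',y'$ are the hyperelliptic conjugates of $y,x$.

\subsection{A local system on the configuration space}

Let $T=\pi_1(\PP^1\setminus\{0,1,\infty\})$, and write $j$ for the inclusion of this curve into $\PP^1$. Every abelian variety is a quotient of a Jacobian. So by \Belyi's theorem there are irreducible representations $\rho_1,\rho_2$ of $T$, with finite image, such that $V_i$ is a constituent of $H^1(\PP^1,j_*\rho_i)$.

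Each $\rho_i$ has nontrivial local monodromy at all three cusps. Otherwise it would be a character ramified at no more than two points, and then $H^1(\PP^1,j_*\rho_i)=0$.

Fix $x_0\in X(\Qbar)$. Let $S=\Conf_2(X\setminus\{x_0\})$ and $\Gamma=\pi_1(S)$. Choose a local coordinate at $x_0$. The map $(y,z)\mapsto(y,z/y)$ is a homotopy equivalence from a small neighborhood of $(x_0,x_0)$ in $S$ to $\C^\times\times(\C\setminus\{0,1\})$. So this neighborhood has profinite fundamental group
\[
P=\Zhat\times T.
\]
We extend $\rho_1$ and $\rho_2$ to $P$ by letting $\Zhat$ act trivially.

We will use that the projections between configuration spaces of a hyperbolic curve induce short exact sequences of profinite fundamental groups \cite[Proposition 2.2]{MT}.

\begin{lem}\label{lem:malnormal}
The map $P\to\Gamma$ is injective, and there exists $g\in\Gamma$ such that $P\cap gPg^{-1}=1$.
\end{lem}

\begin{proof}
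The projection to $y$ gives a map from the sequence $1\to T\to P\to\Zhat\to1$ to the sequence
\[
1\to\pi_1(X\setminus\{x_0,y\})\to\Gamma\to\pi_1(X\setminus\{x_0\})\to1.
\]
The two outer maps come from the inclusions of a twice punctured and a once punctured disc. They are injective on topological fundamental groups. They remain so after profinite completion, because a finitely generated subgroup of a free group is a free factor of a subgroup of finite index \cite{Hall}. So $P\to\Gamma$ is injective.

Next, choose a connected finite \'etale cover $X_1\to X$ with three distinct points $x_1,x_2,x_3$ over $x_0$. The preimage $S_1$ of $S$ in $X_1\times X_1$ is a connected finite \'etale cover of $S$. Small neighborhoods of $(x_1,x_1)$ and $(x_2,x_3)$ in $S_1$ give two subgroups of $\pi_1(S_1)$, which for suitable base points are $P$ and a conjugate $gPg^{-1}$.

Consider the open immersion $S_1\subset\Conf_2(X_1\setminus\{x_1\})$. It is injective on $P$, by the first part applied to $X_1$. It kills $gPg^{-1}$, because $(x_2,x_3)$ is a point of the target. Hence the two subgroups meet trivially.
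\end{proof}

\begin{lem}\label{lem:M}
There is an irreducible representation $M$ of $\Gamma$, with finite image, whose restriction to $P$ contains both $\rho_1$ and $\rho_2$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:malnormal} and compactness, $\Gamma$ has a finite quotient $Q$ with the following two properties. First, $\rho_1$ and $\rho_2$ factor through the image $\overline P$ of $P$. Second, $\rho_1$ and the $g$-conjugate of $\rho_2$ are both trivial on $\overline P\cap g\overline Pg^{-1}$. By Mackey's formula, $\Ind_{\overline P}^Q\rho_1$ and $\Ind_{\overline P}^Q\rho_2$ have an irreducible summand $M$ in common. We conclude by Frobenius reciprocity.
\end{proof}

The surface $S$ is the fiber over $x_0$ of the first projection $\Conf_3(X)\to X$. Choose an open normal subgroup $N$ of $\pi_1(\Conf_3(X))$ such that $N\cap\Gamma$ acts trivially on $M$, and extend $M$ to $\Gamma N$ by letting $N$ act trivially. The subgroup $\Gamma N$ corresponds to a connected finite \'etale cover $\pi:X'\to X$. Put
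\[
Y=X'\times X\times X,\qquad Y^\circ=\{(x,y,z)\in Y:\pi(x),y,z\text{ are distinct}\}.
\]
Let $p:Y\to X'$ be the projection, with restriction $p^\circ$ to $Y^\circ$. We have obtained an irreducible local system $\MM$ on $Y^\circ$ with finite monodromy. It remains irreducible if we enlarge $X'$, since it is irreducible on the fibers of $p^\circ$.

The three components of $Y\setminus Y^\circ$ meet along the curve $\Delta=\{y=z=\pi(x)\}\simeq X'$. Blowing up $\Delta$ separates them and turns the boundary into a divisor with normal crossings. The exceptional divisor is $D=X'\times\PP^1$, and the three components meet it in $X'\times\{0,1,\infty\}$.

The invariants of $\MM$ under the inertia group of $D$ form a local system with finite monodromy on $X'\times(\PP^1\setminus\{0,1,\infty\})$. After enlarging $X'$, we may and do suppose that it is pulled back from the second factor. There it corresponds to the representation
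\[
\psi=M^{\Zhat}
\]
of $T$, which contains $\rho_1$ and $\rho_2$. Since the $\rho_i$ are ramified at all three cusps, $\MM$ has nontrivial local monodromy along each component of $Y\setminus Y^\circ$.

\subsection{The cohomology of the direct image}

Let $K$ be the intermediate extension of $\MM[3]$ to $Y$. Define
\[
\delta:Y\to J\times J,\qquad\delta(x,y,z)=\bigl([y-\pi(x)],[z-\pi(x)]\bigr).
\]
For a general character $\chi$ of finite order on $J\times J$, put $\MM_\chi=\MM\otimes\delta^*\chi$ and $K_\chi=K\otimes\delta^*\chi$.

The pair $(Y,Y^\circ)$ is topologically locally trivial over $X'$. So the sheaves $R^kp_*K_\chi$ are lisse, and the restriction of $K_\chi[-1]$ to a fiber of $p$ is the intermediate extension of the restriction of $\MM_\chi[2]$. On a fiber, $\delta$ is a closed immersion. Theorem \ref{thm:GV} therefore gives
\begin{equation}\label{eq:L}
Rp_*K_\chi=\LL[1],\qquad H^1(X',\LL)=H^0(Y,K_\chi),
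\end{equation}
for a lisse sheaf $\LL$ on $X'$.

The sheaf $\LL$ is of geometric origin. Indeed, by the decomposition theorem \cite[6.2.5]{BBD}, $K_\chi$ is a direct summand of the direct image of $\Lambda[3]$ from a resolution of a finite cover of $Y$ that trivializes $\MM_\chi$.

\begin{prop}\label{prop:contains}
For general $\chi$, the germ $H^1(\PP^1,j_*\psi)(-1)$ embeds in $H^1(X',\LL)$.
\end{prop}

\begin{proof}
Let $i:\Delta\to Y$ and $u:U=Y\setminus\Delta\to Y$ be the inclusions. On $U$ the boundary is smooth, so $K|_U=\overline\MM[3]$, where $\overline\MM$ is the underived direct image of $\MM$. The formula for the intermediate extension gives $i^*K=\tau_{\leq-2}\,i^*Ru_*(K|_U)$. Hence $i^!K$ is concentrated in degrees $\geq0$, and
\[
\mathcal H^0(i^!K)=i^*R^2u_*\overline\MM.
\]

We compute this sheaf on the blowup. Since the monodromy is finite, the higher direct images of $\overline\MM$ in the blowup restrict on $D$ to the pullbacks of $j_*\psi$ in degree $0$ and $j_*\psi(-1)$ in degree $1$. So we have a spectral sequence converging to $i^*R^{a+b}u_*\overline\MM$ whose terms are the constant sheaves
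\[
E_2^{a,b}=H^a(\PP^1,j_*\psi)(-b),\qquad b=0,1.
\]
The terms $E_2^{0,1}$ and $E_2^{2,0}$ come only from the trivial summands of $\psi$. The differential between them is the cup product with the class of the normal bundle of $D$, which has degree $-1$ on $\PP^1$. It is therefore an isomorphism. Thus $\mathcal H^0(i^!K)$ is the constant sheaf with value $H^1(\PP^1,j_*\psi)(-1)$.

The map $\delta$ contracts $\Delta$ to the origin, so the same holds for $K_\chi$. We obtain an exact sequence
\[
H^{-1}(U,K_\chi)\to H^0_\Delta(Y,K_\chi)=H^1(\PP^1,j_*\psi)(-1)\to H^0(Y,K_\chi).
\]
By \eqref{eq:diff}, the restriction of $\delta$ to $U$ is quasi-finite. So the first group vanishes by Corollary \ref{cor:GV}(a), and we conclude by \eqref{eq:L}.
\end{proof}

\subsection{Irreducibility}

Proposition \ref{prop:contains} alone would be of no use, since $V_i$ might enter $\LL$ as a constant tensor factor, which the monodromy does not see. We now exclude this.

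For $(y,z)\in\Conf_2(X)$, let $\MM_{y,z}$ be the restriction of $\MM$ to the curve $X'\setminus\pi^{-1}\{y,z\}$.

\begin{lem}\label{lem:ramified}
Every irreducible summand of $\MM_{y,z}$ is ramified at some point over $y$ and at some point over $z$.
\end{lem}

\begin{proof}
The map $Y^\circ\to\Conf_2(X)$ is a fibration with fiber $X'\setminus\pi^{-1}\{y,z\}$. In the fundamental group of the fiber, let $I$ be the closed normal subgroup generated by the inertia groups over $y$. The monodromy of the fibration permutes these inertia groups, so the image of $I$ is normal in $\pi_1(Y^\circ)$.

The local monodromy of $\MM$ along $\{y=\pi(x)\}$ is nontrivial and $\MM$ is irreducible, so $M^I=0$. A summand that is unramified over $y$ would be contained in $M^I$. The argument for $z$ is the same.
\end{proof}

\begin{prop}\label{prop:irreducible}
For general $\chi$, the sheaf $\LL$ is irreducible.
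\end{prop}

\begin{proof}
The sheaf $\LL$ is nonzero by Proposition \ref{prop:contains} and semisimple by Lemma \ref{lem:whitehead}. So it suffices to show that $H^2(X',\LL\otimes\LL^\vee)$, which is dual to $\End(\LL)$, has dimension at most $1$. We ignore Tate twists in this proof.

Put $\EE=R^2p^\circ_!\MM_\chi$ and $\EE'=R^2p^\circ_!\MM_\chi^\vee$. These sheaves are lisse, and the corresponding direct images in degrees greater than $2$ vanish by Corollary \ref{cor:GV}(b). On a fiber of $p$, the restriction of the intermediate extension to the boundary lies in ${}^pD^{\leq-1}$. By Theorem \ref{thm:GV}, its twist by a general $\chi$ has no cohomology in degree $0$. Hence the natural map $\EE\to\LL$ is surjective. In the same way, using Poincar\'e duality on the fibers, $\EE'$ surjects onto $\LL^\vee$.

Let $W=Y^\circ\times_{X'}Y^\circ$, with coordinates $(x,y,z,y',z')$, and let $\NN$ be the tensor product of the pullbacks of $\MM$ and $\MM^\vee$ from the two factors. Let $q:W\to X^4$ forget $x$, and define
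\[
\phi:X^4\to J\times J,\qquad\phi(y,z,y',z')=\bigl([y-y'],[z-z']\bigr).
\]
The functor $H^2(X',-)$ is right exact on lisse sheaves. By the K\"unneth formula, $H^2(X',\LL\otimes\LL^\vee)$ is therefore a quotient of
\begin{equation}\label{eq:H6}
H^2(X',\EE\otimes\EE')=H^6_c(W,\NN\otimes q^*\phi^*\chi).
\end{equation}
The nonempty fibers of $q$ are affine curves. So in the Leray spectral sequence for $q$, only two groups can contribute to \eqref{eq:H6}:
\[
H^5(X^4,R^1q_!\NN\otimes\phi^*\chi)\qquad\text{and}\qquad H^4(X^4,R^2q_!\NN\otimes\phi^*\chi).
\]

Partition $X^4$ according to which of the equations $y=y'$ and $z=z'$ hold. A piece on which exactly $e$ of them hold has dimension $4-e$. By \eqref{eq:diff}, the fibers of $\phi$ on this piece have dimension at most $e$. The first group thus vanishes by Corollary \ref{cor:GV}(b) with $d=4$.

The stalk of $R^2q_!\NN$ at $(y,z,y',z')$ is nonzero only if $\MM_{y,z}$ and $\MM_{y',z'}$ have a common irreducible summand over the fiber of $q$. By Lemma \ref{lem:ramified}, this forces $\{y,z\}=\{y',z'\}$. So the nonzero stalks lie on two disjoint copies of $\Conf_2(X)$.

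On the copy where $(y',z')=(z,y)$, the map $\phi$ is quasi-finite by \eqref{eq:diff}. By Corollary \ref{cor:GV}(b) with $d=2$, this copy contributes nothing in degree $4$. On the copy where $(y',z')=(y,z)$, the map $\phi$ is constant, and the contribution is
\[
H^6_c(Y^\circ,\MM\otimes\MM^\vee).
\]
This group has dimension $1$, because $\MM$ is irreducible. Hence \eqref{eq:H6} has dimension at most $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
Choose $\chi$ of finite order for which \eqref{eq:L} and Propositions \ref{prop:contains} and \ref{prop:irreducible} hold. Since $\psi$ contains $\rho_1$ and $\rho_2$, both $V_1(-1)$ and $V_2(-1)$ are constituents of $H^1(X',\LL)$.
\end{proof}

\subsection{Conclusion}\label{subsec:end}

From now on $X$ is any hyperbolic curve over $F$, and $x\in X(F)$.

\begin{proof}[Proof of Theorem B]
Some connected finite \'etale cover of $X_{\Qbar}$ has a smooth compactification $C$ of genus at least $2$. By Lemma \ref{lem:formal}(b) and (c), a germ is ubiquitous in $\pi_1(X,x)$ provided that it is ubiquitous in $\pi_1(C',c')$ for some connected finite \'etale cover $C'\to C$ and every $c'\in C'(\Qbar)$.

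By Faltings \cite{Faltings}, the representations $H^1(A,\Q_\ell)$ and $H^1(B,\Q_\ell)$ are semisimple, and hence so is their tensor product. A polarization identifies $H^1(B)$ with $H^1(B)^\vee(-1)$. By Proposition \ref{prop:descent}, it is therefore enough to show that every constituent $V$ of $V_1\otimes V_2^\vee(-1)$ is ubiquitous, where $V_1$ and $V_2$ are constituents of $H^1(A)$ and $H^1(B)$.

If $V\neq\Lambda(-1)$, apply Theorem \ref{thm:linear} to $C$, and then Corollary \ref{cor:cocycle} with $U_i=V_i(-1)$.

If $V=\Lambda(-1)$, let $C'\to C$ be a connected \'etale double cover. Its Jacobian is isogenous to a product of two nonzero abelian varieties. Their polarizations show that $\Lambda(-1)$ appears at least twice as a constituent of $H^1(C')\otimes H^1(C')$. So it is a constituent of the kernel of the cup product, and we apply Proposition \ref{prop:cocycle} with $\LL=\Lambda$.
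\end{proof}

\begin{cor}
The Tannakian category generated by the representations that occur in $\calO(X,x)$ contains the rational $\ell$-adic Tate module of every abelian variety over $F$.
\end{cor}

\begin{proof}
Let $C$ be as in the previous proof, defined over a finite extension of $F$. Let $B$ be the Weil restriction to $F$ of its Jacobian. By Example \ref{exm:H1} and Proposition \ref{prop:descent}, some irreducible summand $W$ of $H^1(B,\Q_\ell)$ occurs. By Theorem B, so does $H^1(A,\Q_\ell)\otimes W$. Tensoring the latter with $W^\vee$ gives a representation that has $H^1(A,\Q_\ell)$ as a direct summand.
\end{proof}

\begin{rmk}
We have not proved Theorem A for curves that are not known to be universal. The obstacle is Lemma \ref{lem:M}. It spreads a representation of $T$ over the configuration space by induction, and this requires a finite image, whereas the sheaves in section \ref{sec:universal} generally have infinite monodromy. We also make no claim about representations that are not semisimple.
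\end{rmk}

\end{document}
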